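\documentclass[11pt,leqno,oneside]{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Two-Point Gradient Estimate and Lower Bounds of the First Closed and Neumann Eigenvalues
\thanks{2020 Mathematics Subject Classification Primary 58J50, 35P15; Secondary 53C21}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that the first non-zero closed or Neumann
eigenvalue of a compact manifold with Ricci curvature at least
$(n-1)K\geq 0$, diameter $d$ and empty or weakly convex boundary is at
least $\pi^2/d^2+\frac12(n-1)K$. This contains the estimates of Ling
and of Zhong and Yang. The proof uses only Bochner's formula, the
second derivative test and elementary calculus.
\end{abstract}

\section{Introduction}\label{sec-intro}
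Let $M$ be a compact $n$-dimensional Riemannian manifold with diameter
$d$ and Ricci curvature at least $(n-1)K$, and let $\lambda$ be its
first non-zero eigenvalue. When $K>0$, the bound $\lambda\geq nK$ is
due to Lichnerowicz \cite{lich} for closed manifolds and to Escobar
\cite{es} for the Neumann problem with weakly convex boundary. When
$K=0$, Zhong and Yang \cite{zy} refined the gradient estimate of Li and
Yau \cite{liy} and obtained $\lambda\geq\pi^2/d^2$.

A conjecture of P.~Li led to the search for bounds of the form
\begin{equation}\label{c-bound}
\lambda\geq\frac{\pi^2}{d^2}+c\,(n-1)K .
\end{equation}
D.~Yang \cite{yang} proved (\ref{c-bound}) with $c=1/4$. Ling
\cite{ling} proved it with
\begin{equation}\label{ling-bound}
c=\frac38\quad\textrm{for }n=2,\qquad
c=\frac{31}{100}\quad\textrm{for }n\geq3 .
\end{equation}
Most of the work in \cite{ling} goes into the case where the
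eigenfunction $u$ is asymmetric, that is, $\max u\neq-\min u$. Shi and
Zhang \cite{sz} later reached $c=1/2$ by estimating the eigenvalue of a
one-dimensional model, with which $\lambda$ had been compared in
\cite{kr}, \cite{cw} and \cite{bq}. Andrews and Clutterbuck \cite{ac}
showed that no larger $c$ is possible. In this paper we give a direct
proof of the bound with $c=1/2$.

\begin{theorem}\label{main-thm}
Let $M$ be a compact connected Riemannian manifold of dimension
$n\geq2$ and diameter $d$. Assume that $\partial M$ is empty or weakly
convex (its second fundamental form for the outward normal is
nonnegative), and that $\textup{Ric}(M)\geq(n-1)K$ for a constant
$K\geq0$. Then the first non-zero closed or Neumann eigenvalue
$\lambda$ of the Laplacian satisfies
\[
\lambda\geq\frac{\pi^2}{d^2}+\frac12(n-1)K .
\]
In particular, (\ref{c-bound}) holds with the constants
(\ref{ling-bound}).
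\end{theorem}

The simplest earlier proofs known to us go through the modulus of
continuity of $u$; see Andrews and Clutterbuck \cite{ac}, Andrews and
Ni \cite{an}, and the elliptic version of Zhang and Wang \cite{zw}.
They compare $u(x)-u(y)$ with a function of the distance from $x$ to
$y$. This takes the second variation of arc length, an argument at the
cut locus, and a Sturm--Liouville model whose eigenvalue must then be
estimated. If there is a boundary, one also has to control how
minimizing geodesics meet it, and those papers use strict convexity to
do so. Our proof needs none of these steps, and weak convexity costs one
line. In return for their extra work, those papers obtain the full
comparison with the model, which we do not reprove.

Our idea is to bound the \emph{sum} $|\nabla u|(x)+|\nabla u|(y)$ by a
function of the \emph{difference} $u(x)-u(y)$. The difference has a
symmetric range whatever $u$ is, so the asymmetric case never arises.
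No distance function enters the estimate, so the computation is local.
For $K=0$ the estimate reads
\[
\big(|\nabla u|(x)+|\nabla u|(y)\big)^2+\lambda\big(u(x)-u(y)\big)^2
\leq\lambda\,(\max u-\min u)^2 .
\]
We have not found this two-point gradient estimate in the literature,
but several of its ingredients are borrowed. Bounding the gradient and
integrating along a curve is the scheme of \cite{liy} and \cite{zy}.
Working with $u(x)-u(y)$ and with paired frames at $x$ and $y$ comes
from the coupling method \cite{cw}, \cite{ac}. Our test function is, up
to normalization, the one Ling \cite{ling} uses in the symmetric case.

Section \ref{sec-pre-es} contains the maximum principle computation,
and Section \ref{sec-proofs} the proof of Theorem \ref{main-thm}. Three
elementary properties of the test function are checked in Section
\ref{sec-functions}.

\section{Preliminary Estimates}\label{sec-pre-es}
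We work under the hypotheses of Theorem \ref{main-thm}, write
$\kappa=(n-1)K$, and denote the outward unit normal by $\nu$. Let $u$
be an eigenfunction, smooth up to the boundary, such that
\[
\Delta u=-\lambda u,\qquad \partial_\nu u=0\ \textrm{ on }\partial M,
\qquad \max u-\min u=1 .
\]
Put $p=|\nabla u|$. The curvature and convexity assumptions are used
only in the following standard lemma.

\begin{lemma}\label{bochner-lemma}
On the set where $p>0$,
\begin{equation}\label{p-ineq}
\Delta p\geq(\kappa-\lambda)p,\qquad\textrm{and}\qquad
\partial_\nu p\leq0\ \textrm{ at points of }\partial M .
\end{equation}
\end{lemma}

\begin{proof}
Bochner's formula and the inequality $|\nabla p|\leq|\nabla^2u|$ give
\[
p\Delta p=|\nabla^2u|^2-|\nabla p|^2+\textup{Ric}(\nabla u,\nabla u)
-\lambda p^2\geq(\kappa-\lambda)p^2 .
\]
On $\partial M$ the vector $\nabla u$ is tangential. Differentiating
$\langle\nabla u,\nu\rangle=0$ along it, we get
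$p\,\partial_\nu p=\nabla^2u(\nabla u,\nu)
=-\langle\nabla_{\nabla u}\nu,\nabla u\rangle\leq0$.
\end{proof}

On $M\times M$ define
\[
w(x,y)=u(x)-u(y)\in[-1,1],\qquad G(x,y)=p(x)+p(y).
\]
The next theorem gives a condition on the test function at a maximum
point.

\begin{theorem}\label{thm-barrier}
Let $h$ be continuous on $[-1,1]$ and $C^1$ on $(-1,1)$, and let
$Q(r)=2\int_r^1h(s)\,ds$. Suppose that $F=G^2-Q(w)$ attains its maximum
over $M\times M$ at a point $(x_0,y_0)$ where $G>0$. Then at that point
$|w|<1$ and
\begin{equation}\label{barrier-eq}
\big(h'(w)+\kappa-\lambda\big)G^2+h(w)\big(h(w)-\lambda w\big)\leq0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
$\lambda\geq\kappa$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-barrier}]
The gradient of $u$ vanishes at every extremum of $u$; on the boundary
this uses the Neumann condition. So $|w|=1$ would force $G=0$, and
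hence $|w(x_0,y_0)|<1$.

If $p$ vanishes at one of $x_0,y_0$, replace the corresponding summand
of $G$ by the zero function. This does not increase $F$ and does not
change $F(x_0,y_0)$, so $(x_0,y_0)$ is still a maximum point. (This is
the support function device of Calabi \cite{ca}.) In all cases $G$ is
now smooth near $(x_0,y_0)$, and both its summands satisfy
(\ref{p-ineq}).

If $x_0$ or $y_0$ lies on $\partial M$, the outward normal derivative
of $F$ in that variable is nonnegative by maximality. It is also
nonpositive, by (\ref{p-ineq}) and $\partial_\nu u=0$. Thus $dF=0$ at
$(x_0,y_0)$ in all cases, that is,
\begin{equation}\label{first-order}
G\,dG=-h(w)\,dw .
\end{equation}

Choose orthonormal bases $\{e_i\}$ at $x_0$ and $\{e_i'\}$ at $y_0$
with
\[
\nabla u(x_0)=p(x_0)e_1,\qquad \nabla u(y_0)=-p(y_0)e_1' .
\]
At a boundary point $\nabla u$ is tangential, so we can choose the
signs to make every basis vector tangential or inward pointing. Put
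$E_i=(e_i,e_i')$, and for a function $f$ on $M\times M$ let
\[
Lf=\sum_{i=1}^n\nabla^2f(E_i,E_i)\qquad\textrm{at }(x_0,y_0).
\]
Each $E_i$ is the initial velocity of a curve in $M\times M$. Since
$dF=0$, the second derivative test along these curves gives $LF\leq0$.

On a function $f_1(x)+f_2(y)$ the operator $L$ gives
$\Delta f_1(x_0)+\Delta f_2(y_0)$. Therefore
\[
Lw=-\lambda w,\qquad LG\geq(\kappa-\lambda)G .
\]
By the choice of bases, $dw(E_1)=G$ and $dw(E_i)=0$ for $i\geq2$. With
(\ref{first-order}) this gives $\sum_i dw(E_i)^2=G^2$ and
$\sum_i dG(E_i)^2=h(w)^2$. Hence
\begin{align*}
0\geq\tfrac12LF
&=G\,LG+\sum_i dG(E_i)^2+h(w)\,Lw+h'(w)\sum_i dw(E_i)^2\\
&\geq(\kappa-\lambda)G^2+h(w)^2-\lambda w\,h(w)+h'(w)G^2 ,
\end{align*}
which is (\ref{barrier-eq}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $h=0$. The maximum of $G^2$ is positive because $u$ is not
constant.
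\end{proof}

\section{Proof of the Main Result}\label{sec-proofs}
Fix $\epsilon>0$ and put $\Lambda=\lambda+\epsilon$. By Corollary
\ref{cor}, $\Lambda>\kappa$. For $|t|\leq\pi/2$ and $|r|\leq1$ define
\begin{equation}\label{test-def}
m(t)=\Lambda-\kappa\,t\cot t,\qquad h(\sin t)=m(t)\sin t,\qquad
Q(r)=2\int_r^1h(s)\,ds ,
\end{equation}
where $t\cot t=1$ at $t=0$. The properties
(\ref{h-der})--(\ref{Q-int}) of these functions are proved in Lemma
\ref{fn-lemma} below.

\begin{theorem}\label{thm-grad}
$G^2\leq Q(w)$ on $M\times M$.
\end{theorem}

\begin{proof}
Suppose that $G^2-Q(w)$ has a positive maximum. Since $Q\geq0$, we have
$G>0$ at a maximum point, and Theorem \ref{thm-barrier} applies there.
Write $w=\sin t$ with $|t|<\pi/2$. By (\ref{test-def}) and
(\ref{h-der}), inequality (\ref{barrier-eq}) becomes
\begin{align*}
0&\geq(\epsilon+\kappa t\tan t)\,G^2
 +m(t)\sin t\,(\epsilon\sin t-\kappa t\cos t)\\
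 &=\epsilon\big(G^2+m(t)\sin^2t\big)
 +\kappa t\tan t\,\big(G^2-m(t)\cos^2t\big).
\end{align*}
But $\kappa t\tan t\geq0$, and $G^2>Q(\sin t)\geq m(t)\cos^2t>0$ by
(\ref{Q-lower}). So the last line is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $\gamma:[-\ell,\ell]\to M$ be any piecewise smooth unit speed curve
from a minimum point of $u$ to a maximum point. Put
\[
f(s)=u(\gamma(s))-u(\gamma(-s)),\qquad 0\leq s\leq\ell .
\]
Then $f(0)=0$ and $f(\ell)=1$, and Theorem \ref{thm-grad} gives
\[
|f'(s)|\leq G(\gamma(s),\gamma(-s))\leq\sqrt{Q(f(s))}.
\]
Integrate $f'/\sqrt{Q(f)}\leq1$ over a subinterval on which $f$ passes
from $0$ to $1$ through values in $(0,1)$. By (\ref{Q-int}),
\[
\ell\geq\int_0^1\frac{dr}{\sqrt{Q(r)}}
\geq\frac{\pi}{2\sqrt{\Lambda-\kappa/2}} .
\]
The infimum of the lengths $2\ell$ of such curves is at most $d$.
Therefore $\lambda+\epsilon-\kappa/2\geq\pi^2/d^2$, and we let
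$\epsilon\to0$.
\end{proof}

\section{Functions}\label{sec-functions}
It remains to check the three facts used above.

\begin{lemma}\label{fn-lemma}
Let $\Lambda>\kappa\geq0$, and define $m$, $h$ and $Q$ by
(\ref{test-def}). Then $Q(\pm1)=0$ and, for $|t|<\pi/2$,
\begin{gather}
h'(\sin t)=\Lambda-\kappa+\kappa t\tan t,\label{h-der}\\
Q(\sin t)\geq m(t)\cos^2t>0,\label{Q-lower}\\
\int_0^1\frac{dr}{\sqrt{Q(r)}}
\geq\frac{\pi}{2\sqrt{\Lambda-\kappa/2}} .\label{Q-int}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $h(\sin t)=\Lambda\sin t-\kappa t\cos t$ gives
(\ref{h-der}).

Since $h$ is odd, $Q$ is even and $Q(\pm1)=0$. As $m$ is even too, we
may take $t\geq0$ in (\ref{Q-lower}). On $[0,\pi/2]$ the function
$t\cot t$ decreases from $1$ to $0$, so $m$ is positive and
nondecreasing there. Thus
\[
Q(\sin t)=\int_t^{\pi/2}m(s)\sin2s\,ds
\geq m(t)\int_t^{\pi/2}\sin2s\,ds=m(t)\cos^2t .
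\]

Finally put $z(t)=Q(\sin t)/\cos^2t$. Exchanging the order of
integration,
\begin{align*}
\int_0^{\pi/2}z(t)\,dt&=\int_0^{\pi/2}m(s)\sin2s\,\tan s\,ds\\
&=\int_0^{\pi/2}\big(2\Lambda\sin^2s-\kappa s\sin2s\big)\,ds
=\frac\pi2\Big(\Lambda-\frac\kappa2\Big).
\end{align*}
So $z$ has mean value $\Lambda-\kappa/2$ on $[0,\pi/2]$. The left side
of (\ref{Q-int}) equals $\int_0^{\pi/2}z(t)^{-1/2}\,dt$, and
(\ref{Q-int}) follows from Jensen's inequality for the convex function
$z\mapsto z^{-1/2}$.
\end{proof}

In the notation of \cite{ling}, $z=\Lambda+\frac{\kappa}{2}\xi$. The
second function $\eta$ of that paper, which corrects for asymmetry, has
no counterpart here.

\end{document}
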